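\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=2cm,bottom=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\IR}{\mathbb R}
\newcommand{\IC}{\mathbb C}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IF}{\mathbb F}
\newcommand{\IH}{\mathbb H}
\newcommand{\Orb}{\mathcal O}
\newcommand{\lra}{\longrightarrow}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Cone}{\operatorname{Cone}}

\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem*{remark}{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{definition}[example]{Definition}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{lemma}[example]{Lemma}
\newtheorem{corollary}[example]{Corollary}

\title[Three-manifolds under isospectrality]{Topological properties of three-manifolds under isospectrality}
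\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which pairs of three-manifolds carry isospectral geometries. We show that any two closed oriented three-manifolds with isomorphic first homology and linking pairing are the underlying spaces of hyperbolic orbifolds that are isospectral on forms of all degrees. Their heat semigroups are moreover intertwined by an invertible Markov operator. In this sense every homology sphere is isospectral to the three-sphere, and for manifolds with torsion-free homology the first Betti number is the only obstruction to isospectrality. The proof represents the two manifolds as Gassmann equivalent $15$-fold covers of the sphere, branched over the same link. The same construction gives isospectral polyhedral metrics on any two closed four-manifolds without one- and three-handles that have isomorphic intersection forms.

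Thus, while diffusion determines a hyperbolic three-orbifold completely, the spectrum determines nothing about its underlying manifold beyond homology.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Two Laplacians can be compared by a unitary operator or by an order isomorphism. The first comparison leads to the question of Kac \cite{Kac66} whether the spectrum determines the space. The second leads to the question of Arendt \cite{Are02} whether diffusion does. The latter has a positive answer for manifolds \cite{ABE12} and, by the work of Lenz, Schmidt and Wirth \cite{LSW18}, for very general Dirichlet spaces. There an intertwining order isomorphism is shown to be a multiple of a unitary operator and to induce a quasi-homeomorphism. On $\mathrm{RCD}(K,N)$-spaces, a class that contains the closed Riemannian orbifolds, it induces an isometry.

This leaves the question of how much topology survives if only the unitary equivalence is kept. The spectra of the Hodge Laplacians determine the dimension and the Betti numbers. In the other direction there is a long list of examples. Isospectral three-manifolds that are not homeomorphic were found among hyperbolic manifolds by Vign\'eras \cite{Vig80}, among lens spaces by Ikeda \cite{Ike80} and among flat manifolds by Doyle and Rossetti \cite{DR04}. Sunada's method \cite{Sun85} and its extension to orbifolds by B\'erard \cite{Ber92} yield many more. Bartel and Page \cite{BP16} showed that torsion in homology can differ, and Colantonio and Lauret \cite{CL26} recently showed that the fundamental groups of isospectral spherical space forms can differ. For orbifolds and singular spaces we also refer to \cite{RSW08,LV15,Tad26}.

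In these works the two spaces are the outcome of a construction, and one checks afterwards which of their invariants differ. In the present article we prescribe both spaces in advance. Our main result (Theorem \ref{main}) is the following.

\medskip
\emph{Any two closed oriented three-manifolds with isomorphic first homology and linking pairing are the underlying spaces of hyperbolic orbifolds that are isospectral on forms of all degrees.}
\medskip

For orbifolds, this settles at once the audibility of every invariant of the underlying three-manifold that is not a function of the homological data: none of them is audible. For manifolds with torsion-free homology it gives a necessary and sufficient condition, namely equality of the first Betti numbers (Corollary \ref{betti}). We are not aware of an earlier result in which an arbitrary pair of manifolds with the same homology is made isospectral.

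Let us describe the contents in more detail.

In Section \ref{sec-covers} we reduce the problem to topology. The group $\mathrm{GL}_4(\IF_2)$ acts on the $15$ points and on the $15$ planes of a projective space, and the two permutation representations are equivalent. A link in $S^3$ with monodromy in this group therefore defines two branched covers, and these carry isospectral hyperbolic orbifold structures. By the theorem of Hilden and Montesinos \cite{Hil74,Mon74} a single three-manifold can always be represented as a branched cover of $S^3$. Here we have to represent two manifolds by one link and one monodromy, and every change of the link affects both.

Section \ref{sec-group} contains the two facts that make this possible. First, the group has a Klein four-subgroup with exactly one free orbit on points and exactly one on planes. Second, three translates of the first orbit can meet in a single point while the corresponding translates of the second do not meet at all.

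In Section \ref{sec-chords} we use the first fact. Starting from two covers that are both spheres, we consider arcs that join two branch points and give rise to exactly one knot in each sphere. A system of such arcs yields two links. These always have the same linking matrix (Lemma \ref{same-matrix}), and surgery can be performed on both simultaneously (Proposition \ref{surgery}).

In Section \ref{sec-moves} we use the second fact to show that the linking numbers are the only relation between the two links. The main step is a modification of the arcs that performs any given $\Delta$-move on one link and leaves the other unchanged (Lemma \ref{one-sided}). The results on three-manifolds follow in Section \ref{sec-three}, and those on four-manifolds in Section \ref{sec-four}.

Several ingredients are taken from earlier work. Transplantation for the two actions of $\mathrm{GL}_4(\IF_2)$, with three involutions whose graphs are trees, was used by Buser, Conway, Doyle and Semmler \cite{BCDS94} for planar domains. Realizing surgery in a cover by changing a tangle in the base is due to Montesinos \cite{Mon75}. The role of $\Delta$-moves and their relation to the linking pairing were found by Matveev \cite{Mat87} and by Murakami and Nakanishi \cite{MN89}. What is new here is the independent control of the two covers.

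Two questions remain open. Our metrics on closed manifolds have cone singularities, and we do not know whether smooth ones exist. We also do not know whether the assumption on torsion and linking pairing can be dropped.

\section{Branched covers and transplantation}\label{sec-covers}

In this section we introduce the pairs of covers used throughout and equip them with isospectral geometries. The arguments here are standard.

\medskip

Closed manifolds are assumed to be connected and oriented. Links are ordered and oriented, and two links are equivalent if an orientation preserving homeomorphism of the ambient manifolds carries one to the other. In dimension three we pass freely between smooth and piecewise linear objects.

Let $G=\mathrm{GL}_4(\IF_2)$. Let $X_1$ be the set of non-zero vectors in $\IF_2^4$ and $X_2$ the set of non-zero linear forms, on which $G$ acts by $g\xi=\xi\circ g^{-1}$. Both actions are transitive. Define
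\[
T\colon\IR^{X_1}\lra\IR^{X_2},\qquad (Tu)(\xi)=\frac17\sum_{x\in X_1,\ \xi(x)=0}u(x).
\]
This matrix is $G$-equivariant and doubly stochastic. Each non-zero vector lies in seven hyperplanes, and two distinct ones lie in three. Hence $49\,T^\ast T=4I+3J$, where $J$ is the matrix with all entries equal to one. In particular, $T$ is invertible.

\begin{definition}
A \emph{$G$-cover} is a closed three-manifold $Y$ with a smooth, effective and orientation preserving action of $G$ such that all stabilizers have order at most two and $Y/G$ is homeomorphic to $S^3$.
\end{definition}

Let $\pi\colon Y\lra S^3$ be the quotient map. Near a point with non-trivial stabilizer there are coordinates $(w,t)\in\IC\times\IR$ in which the stabilizer acts by $(w,t)\mapsto(-w,t)$. These points project to a link $\Sigma$. The cover is described by a surjective homomorphism $\pi_1(S^3\setminus\Sigma)\lra G$ that sends meridians to involutions, and each such homomorphism defines a $G$-cover.

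For any $G$-space $Y$ we put
\[
Y(X_i)=(Y\times X_i)/G
\]
and write $[y,x]$ for its points. If $Y$ is a $G$-cover, then $Y(X_1)$ and $Y(X_2)$ are closed three-manifolds and $15$-fold covers of $S^3$ branched over $\Sigma$.

\begin{proposition}[From covers to isospectral orbifolds]\label{transplant}
Let $Y$ be a $G$-cover. Then $Y(X_1)$ and $Y(X_2)$ are the underlying spaces of closed hyperbolic orbifolds $\Orb_1$ and $\Orb_2$, singular along links, with the following properties.
\begin{itemize}
\item[(a)] For every $p$ the Hodge Laplacians on $p$-forms of $\Orb_1$ and $\Orb_2$ are unitarily equivalent.
\item[(b)] There is an invertible positivity preserving operator $U\colon L^2(\Orb_1)\lra L^2(\Orb_2)$ with $U1=1$ and $U^\ast1=1$ that intertwines the heat semigroups.
\end{itemize}
\end{proposition}

\begin{proof}
By a theorem of Myers (\cite{Mye93}, Theorem 1.1) together with Thurston's hyperbolization theorem, every link in $S^3$ is contained in a link whose complement has a complete hyperbolic metric of finite volume. Let $\Sigma'\supset\Sigma$ be such a link. By Thurston's hyperbolic Dehn surgery theorem (see \cite{BP01}, Appendix B), the orbifold with underlying space $S^3$ and isotropy of order $2n$ along $\Sigma'$ is hyperbolic for all large $n$. Write it as $\IH^3/\Gamma$.

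The composition $\pi_1(S^3\setminus\Sigma')\lra\pi_1(S^3\setminus\Sigma)\lra G$ kills the squares of all meridians. It thus factors through $\Gamma$, and we can set
\[
\Orb_i=(\IH^3\times X_i)/\Gamma.
\]
The underlying space of $\Orb_i$ is a branched cover of $S^3$ with the same monodromy as $Y(X_i)$, so the two agree.

A $p$-form on $\Orb_i$ is a $\Gamma$-equivariant $p$-form on $\IH^3$ with values in $\IR^{X_i}$. Its norm is computed over a fundamental domain of $\Gamma$, and the Laplacian acts componentwise. Hence every $G$-equivariant matrix $\IR^{X_1}\lra\IR^{X_2}$, applied pointwise, intertwines the Laplacians. The orthogonal matrix $T(T^\ast T)^{-1/2}$ gives (a), and $T$ gives (b).
\end{proof}

\section{A Klein group with a single free orbit}\label{sec-group}

In this section we collect the properties of $G$ on which the construction rests. All of them are checked by direct computation.

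\medskip

Write $x=(x_1,\dots,x_4)$ and $\xi(x)=\sum_k\xi_kx_k$. For $j\neq k$ let $E_{jk}\in G$ add $x_k$ to $x_j$. These matrices are conjugate to each other, and their conjugates are called \emph{transvections}. Put
\[
a=E_{31},\qquad b=E_{42},\qquad c=E_{23},
\]
and let $s$ and $\sigma$ be the permutation matrices of $(12)(34)$ and $(13)(24)$. Note that $s$ and $\sigma$ are conjugate.

The involutions $a$ and $b$ generate a Klein four-group $A$. Let $\chi$ be its character with $\chi(a)=\chi(b)=-1$. Let $p_i\in X_i$ be the element with all coordinates equal to one and $H_i\subset G$ its stabilizer. Finally, put
\[
P_1=\{x\mid x_1=x_2=1\},\qquad P_2=\{\xi\mid\xi_3=\xi_4=1\},\qquad v_i=\sum_{g\in A}\chi(g)\delta_{gp_i}\in\IQ^{X_i}.
\]

\begin{lemma}[Orbits of $A$]\label{orbits}
The set $P_i=Ap_i$ is a free orbit of $A$. Every other point of $X_i$ has stabilizer $\langle a\rangle$, $\langle b\rangle$ or $A$. Moreover, $Tv_1=\frac27v_2$.
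\end{lemma}

\begin{proof}
On $X_1$ the element $a$ adds $x_1$ to $x_3$, and $b$ adds $x_2$ to $x_4$. On $X_2$ the element $a$ adds $\xi_3$ to $\xi_1$, and $b$ adds $\xi_4$ to $\xi_2$. This gives the orbits. It also shows that $v_1(x)=(-1)^{x_3+x_4}$ on $P_1$ and $v_2(\xi)=(-1)^{\xi_1+\xi_2}$ on $P_2$. As $v_1$ has sum zero,
\[
7\,(Tv_1)(\xi)=\frac12\sum_{x\in P_1}(-1)^{\xi(x)}v_1(x)
=\frac{(-1)^{\xi_1+\xi_2}}2\sum_{x_3,x_4}(-1)^{(\xi_3+1)x_3+(\xi_4+1)x_4}=2v_2(\xi).\qedhere
\]
\end{proof}

The next lemma is the point at which the two actions behave differently.

\begin{lemma}[Triple intersections]\label{triple}
Let $i\in\{1,2\}$. Then $P_i\cap\sigma P_i=\{p_i\}$, and there are $h_1,h_2,h_3\in H_i$ with
\[
\bigcap_{k=1}^3h_kP_i=\{p_i\}\qquad\text{and}\qquad\bigcap_{k=1}^3h_kP_{3-i}=\emptyset.
\]
\end{lemma}

\begin{proof}
The first statement is immediate. As $\sigma\in H_1\cap H_2$, we can take $h_1=1$ and $h_2=\sigma$. It remains to find an involution $h_3\in H_i$ with $h_3p_{3-i}\notin P_{3-i}$.

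For $i=1$ let $h_3$ add $x_3+x_4$ to $x_1$. It fixes $p_1$ and sends $p_2$ to $(1,1,0,0)$. For $i=2$ let $h_3$ add $x_3$ to both $x_1$ and $x_2$. It fixes $p_2$ and sends $p_1$ to $(0,0,1,1)$.
\end{proof}

\begin{lemma}[Generators]\label{generators}
The group $G$ is generated by $a$, $c$ and $s$. Each $H_i$ is generated by transvections.
\end{lemma}

\begin{proof}
The group generated by $a,c,s$ contains $E_{31}$, $E_{14}=scs$, $E_{42}=sas$ and $E_{23}$. Since $[E_{jk},E_{kl}]=E_{jl}$ for distinct indices, it contains all elementary matrices and so equals $G$. The group $H_1$ is conjugate to the stabilizer of the first basis vector, which is generated by the $E_{jk}$ with $k\neq1$. The group $H_2$ is the transpose of $H_1$.
\end{proof}

\section{Chords and simultaneous surgery}\label{sec-chords}

In this section we fix a $G$-cover for which both associated manifolds are spheres. We then introduce arcs that define one knot in each sphere and show that surgery along these knots produces a new $G$-cover (Proposition \ref{surgery}).

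\medskip

From now on $\Sigma$ is the unlink with three components. Its group is free on three meridians, which we send to $a$, $c$ and $s$. By Lemma \ref{generators} this defines a $G$-cover $Y$. Each transvection has fixed points in $Y$, and so does $\sigma$. We write $S_i=Y(X_i)$ and $f_i\colon S_i\lra S^3$ for the projection. The map $y\mapsto[y,p_i]$ identifies $S_i$ with $Y/H_i$.

\begin{lemma}
Both $S_1$ and $S_2$ are homeomorphic to $S^3$.
\end{lemma}

\begin{proof}
Cutting along disjoint discs spanning the components of $\Sigma$ exhibits $S_i$ as $15$ copies of $S^3$, with one connected sum for each $2$-cycle of $a$, $c$ and $s$ on $X_i$. These elements fix $7$, $7$ and $3$ points, so there are $4+4+6=14$ such cycles. The graph they form on $X_i$ is connected by transitivity. It is therefore a tree, and $S_i$ is a sphere.
\end{proof}

\begin{definition}
A \emph{chord} is an arc $\alpha\subset Y$ from $\Fix(a)$ to $\Fix(b)$ on which $\pi$ is injective and whose interior misses $\pi^{-1}(\Sigma)$. Near its ends it is a ray $\{w\geq0,\ t=0\}$ in suitable local coordinates. It comes with a \emph{framing}, that is, a transverse vector field which is tangent to the fixed curves at the two ends. A \emph{system} is a finite sequence of chords with disjoint projections to $S^3$.
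\end{definition}

As $Y\setminus\pi^{-1}(\Sigma)$ is connected, systems of any length exist by general position. Pushing $\alpha$ slightly along its framing gives a chord $\alpha^+$ whose projection is disjoint from that of $\alpha$.

The four translates of $\alpha$ under $A$ form a circle $C$, which we orient by $\alpha$. The framing extends to an $A$-invariant framing of $C$. It identifies a thin invariant tubular neighborhood $N$ of $C$, preserving orientations, with $D^2\times S^1\subset\IC^2$ in such a way that
\begin{equation}\label{action}
a(w,z)=(\bar w,\bar z),\qquad ab(w,z)=(\kappa w,-z)
\end{equation}
with $\kappa=1$. We denote by $\mu$ the meridian $S^1\times\{1\}$ and by $\lambda$ the longitude $\{1\}\times S^1=A\alpha^+$. The action \eqref{action} will also be needed for $\kappa=-1$.

\begin{lemma}\label{balls}
Let $A$ act on $D^2\times S^1$ by \eqref{action} with $\kappa=\pm1$. Then $ab$ has no fixed points, and the quotients by $\langle a\rangle$, $\langle b\rangle$ and $A$ are balls.
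\end{lemma}

\begin{proof}
The first statement is clear. The map $a$ is the standard involution of the solid torus, whose quotient is a ball. It is conjugate to $b$ by $(w,z)\mapsto(\sqrt\kappa\,w,\sqrt{-1}\,z)$. The quotient by $\langle ab\rangle$ is identified with $D^2\times S^1$ by $(w,z^2)$ if $\kappa=1$ and by $(wz,z^2)$ if $\kappa=-1$. In both cases $a$ induces the standard involution again.
\end{proof}

The preimage of the ball $\pi(N)=N/A$ in $Y$ is the disjoint union of the $gN$, $g\in G/A$. Its preimage in $S_i$ is thus $(N\times X_i)/A$. This space has one component $N/A_x$ for each orbit $Ax\subset X_i$, where $A_x$ is the stabilizer. By Lemma \ref{orbits} and Lemma \ref{balls} exactly one component is a copy of $N$, and all others are balls. The core of this copy is the oriented knot
\[
K_i(\alpha)=\{[y,p_i]\mid y\in C\}=\{[y,x]\mid y\in\alpha,\ x\in P_i\}\subset S_i.
\]

A system $\alpha_1,\dots,\alpha_r$ therefore defines two links
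\[
L_i=(K_i(\alpha_1),\dots,K_i(\alpha_r))\subset S_i.
\]
We write $C_j$, $N_j$, $\mu_j$, $\lambda_j$ for the objects belonging to $\alpha_j$.

\begin{lemma}[Equality of linking matrices]\label{same-matrix}
The numbers
\[
\ell_{jk}=\lk\bigl(K_i(\alpha_j^+),K_i(\alpha_k)\bigr),\qquad 1\leq j,k\leq r,
\]
do not depend on $i$.
\end{lemma}

\begin{proof}
Let $E$ be obtained from $Y$ by removing the interiors of all $gN_j$. Then $E(X_i)$ is the exterior of $L_i$ with some open balls removed. So the kernel of the map
\[
\iota_i\colon\bigoplus_jH_1(\partial N_j;\IQ)\lra H_1(E(X_i);\IQ)
\]
induced by $y\mapsto[y,p_i]$ is spanned by the classes $\lambda_j-\sum_k\ell_{jk}\mu_k$, with linking numbers taken in $S_i$. The kernel determines these numbers. It thus suffices to prove $\ker\iota_1=\ker\iota_2$.

As $G$ is finite, $H_1(E(X_i);\IQ)$ is the space of coinvariants of $H_1(E;\IQ)\otimes\IQ^{X_i}$, and $\iota_i(\gamma)$ is the class of $\gamma\otimes\delta_{p_i}$. By \eqref{action} the group $A$ acts on $H_1(\partial N_j;\IQ)$ through $\chi$. Averaging over $A$ shows that $\iota_i(\gamma)$ is also the class of $\frac14\gamma\otimes v_i$. By Lemma \ref{orbits} the isomorphism of coinvariants induced by $1\otimes\frac72T$ carries $\iota_1$ to $\iota_2$.
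\end{proof}

\begin{proposition}[Simultaneous surgery]\label{surgery}
Let $\alpha_1,\dots,\alpha_r$ be a system and let $n_1,\dots,n_r$ be odd integers. Then there is a $G$-cover $Y'$ such that, for $i\in\{1,2\}$, the manifold $Y'(X_i)$ is obtained from $S_i$ by surgery on $L_i$ with coefficients $\ell_{jj}+n_j$.
\end{proposition}

\begin{proof}
Let $N_j'$ be the solid torus with the action \eqref{action} for $\kappa=-1$. As $n_j$ is odd, the map
\[
\partial N_j\lra\partial N_j',\qquad(w,z)\mapsto(z,wz^{-n_j})
\]
is $A$-equivariant. It sends the curve $z\mapsto(z^{n_j},z)$, which represents $\lambda_j+n_j\mu_j$, to the meridian of $N_j'$. Using these maps, replace each $G\times_AN_j\subset Y$ by $G\times_AN_j'$ and call the result $Y'$.

By Lemma \ref{balls} all stabilizers in $Y'$ have order at most two, and $Y'/G$ arises from $S^3$ by replacing balls with balls. So $Y'$ is a $G$-cover. In $S_i$ each piece $N_j/A_x$ is replaced by $N_j'/A_x$. For the free orbit this is the stated surgery. For every other orbit a ball is replaced by a ball, which does not change the manifold.
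\end{proof}

\section{Changing one link at a time}\label{sec-moves}

In this section we show that the two links defined by a system can be prescribed independently, subject only to Lemma \ref{same-matrix} (Theorem \ref{links}). We first adjust the matrix $(\ell_{jk})$ and then turn to the links themselves.

\medskip

We will use the following observation. Suppose that two chords $\alpha$ and $\beta$ move by a homotopy with fixed ends, and that their projections stay disjoint except for one transverse crossing outside $\Sigma$. At that moment $\alpha$ crosses $g\beta$ at a point $y$, for a unique $g\in G$. We call $g$ the \emph{label} of the crossing. The point $[y,x]$ lies on $K_1(\alpha)$ if $x\in P_1$, and on $K_1(\beta)$ if $x\in gP_1$. Hence
\begin{equation}\label{crossing}
\lk(K_1(\alpha),K_1(\beta))\text{ changes by a sum of }|P_1\cap gP_1|\text{ terms }\pm1.
\end{equation}
For $g=\sigma$ there is exactly one term, by Lemma \ref{triple}.

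\begin{lemma}[Prescribing the matrix]\label{matrix}
Let $(m_{jk})$ be a symmetric integer $r\times r$ matrix. Then there is a system with $\ell_{jk}=m_{jk}$ for $j\neq k$ and with $m_{jj}-\ell_{jj}$ odd for all $j$.
\end{lemma}

\begin{proof}
Start with any system of length $r$. For $j\neq k$ choose a path in $Y$ from $\alpha_j$ to $\sigma\alpha_k$ in general position. Its projection is an arc in $S^3\setminus\Sigma$ that meets the projected chords only at its ends. Push a finger of $\alpha_j$ along the path and through $\sigma\alpha_k$. By \eqref{crossing} this changes $\ell_{jk}=\ell_{kj}$ by $\pm1$. Twisting the finger by half a turn reverses the sign, and no other off-diagonal entry changes. So we can achieve $\ell_{jk}=m_{jk}$ for $j\neq k$.

It remains to change the parity of one $\ell_{jj}$ without affecting the other entries. Near a point of $\Fix(\sigma)$ away from all translates of the chords, choose a coordinate box
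\[
|\operatorname{Re}w|\leq1,\qquad|\operatorname{Im}w|\leq2,\qquad|t|\leq2
\]
in which $\sigma(w,t)=(-w,t)$. Push a finger of $\alpha_j$ into this box by an isotopy of the projected system in $S^3\setminus\Sigma$. We can arrange that the translates of the chords meet the box only in the segment
\[
\operatorname{Re}w=t=u,\qquad\operatorname{Im}w=1,\qquad|u|\leq1,
\]
of $\alpha_j$ and in its image under $\sigma$. We can also arrange that $\alpha_j^+$ is given there by adding a small $\delta>0$ to $t$.

Let $\psi\colon[-1,1]\lra[0,1]$ be smooth and even, equal to $1$ on $[-\frac12,\frac12]$ and to $0$ near $\pm1$. Move both $\alpha_j$ and $\alpha_j^+$ by setting
\[
\operatorname{Im}w=1-2\theta\psi(u),\qquad0\leq\theta\leq1.
\]
The segment of $\alpha_j$ meets the axis, or its own image under $\sigma$, only for $u=0$ and $\theta=\frac12$. So at $\theta=1$ we have a system again. The segment of $\alpha_j^+$ meets $\sigma\alpha_j$ exactly once, namely for $u=-\delta/2$ and $\theta=\frac12$. This crossing is transverse and lies off the axis. By \eqref{crossing} the number $\ell_{jj}$ changes by $\pm1$. No other chord is crossed.
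\end{proof}

We now recall the \emph{$\Delta$-move} of \cite{Mat87,MN89}. In a link diagram it passes a strand across the crossing of two others, as in the third Reidemeister move, in the case where the three strands overlap cyclically. We need only the following properties.
\begin{itemize}
\item The move takes place in a ball that meets the link in a trivial tangle of three strands.
\item It can be carried out by isotopies and crossing changes in this ball.
\item If any one of the three strands is deleted, the tangles before and after the move are isotopic relative to the boundary.
\end{itemize}
By \cite{MN89}, Theorem 1.1, two links in $S^3$ with the same number of components are related by $\Delta$-moves and isotopies if and only if their pairwise linking numbers agree.

\begin{lemma}[Main tool]\label{one-sided}
Let a system with links $L_1,L_2$ be given, let $i\in\{1,2\}$, and let $L_i'$ be obtained from $L_i$ by a $\Delta$-move. Then there is a system whose link in $S_i$ is equivalent to $L_i'$, whose link in $S_{3-i}$ is equivalent to $L_{3-i}$, and for which each $\ell_{jj}$ has the same parity as before.
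\end{lemma}

\begin{proof}
Let $D\subset S_i$ be the ball of the move. The pair $(D,D\cap L_i)$ is a regular neighborhood of a tripod $\Theta$ that has one foot on each strand and otherwise misses $L_i$. We may transport $\Theta$, $D$ and the move by any isotopy of $S_i$ that preserves $L_i$, since this does not change the equivalence class of $L_i'$. In particular, $D$ may be shrunk towards $\Theta$.

By general position we can assume that $\Theta$ misses $f_i^{-1}(\Sigma)$. It then lifts to a tripod $\tilde\Theta$ under $Y\lra Y/H_i=S_i$. The preimage of $K_i(\alpha_j)$ in $Y$ is $H_iC_j$. Hence, for $k\in\{1,2,3\}$, the $k$-th foot of $\tilde\Theta$ lies on $g_kC_{j_k}$ for some $g_k\in H_i$ and some index $j_k$.

We first show that an isotopy fixing $L_i$ can turn $g_1,g_2,g_3$ into any prescribed elements of $H_i$. Let $\tau\in H_i$ be a transvection. Choose a path in $Y$, in general position, from an interior point of the $k$-th leg of $\tilde\Theta$ to $\Fix(\tau)$. Its image in $S_i$ is an arc that misses $L_i$, meets $\Theta$ only at its start and meets $f_i^{-1}(\Sigma)$ only at its end. Push a finger of the $k$-th leg along this arc and across the curve of $f_i^{-1}(\Sigma)$ at its end. This is an isotopy of $S_i$ supported near the arc, so it fixes $L_i$ and the other two legs.

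The new leg runs along the arc, once around the curve and back. As $\tau\in H_i$, the map $Y\lra S_i$ has the form $(w,t)\mapsto(w^2,t)$ near the end of the path. The lift of the new leg therefore runs half way around $\Fix(\tau)$ and returns along the $\tau$-translate of the path. Thus $g_k$ has been replaced by $\tau g_k$. By Lemma \ref{generators} we can reach every element of $H_i$ in this way. We arrange that $g_k=h_k$ for the elements $h_k$ of Lemma \ref{triple}.

After a further small isotopy preserving $L_i$, the map $f_i$ is injective on $\Theta$, and $f_i(\Theta)$ meets the projected chords only at its three feet. Shrink $D$ until $f_i$ maps it homeomorphically onto a ball $D_0\subset S^3\setminus\Sigma$ that meets the projected chords exactly in the three strands $f_i(D\cap L_i)$. Now perform the $\Delta$-move on these strands in $D_0$. As $\pi$ is a trivial covering over $D_0$, the modified arcs lift to chords with the same end points as before. This is the new system.

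Let $\tilde D\supset\tilde\Theta$ be the lift of $D$ to $Y$. For $l\in\{1,2\}$ the preimage $f_l^{-1}(D_0)$ consists of the $15$ disjoint balls
\[
D_x=\{[y,x]\mid y\in\tilde D\},\qquad x\in X_l.
\]
Each contains a copy of the three strands and of the move. The $k$-th strand in $\tilde D$ lies on $h_kC_{j_k}$. So its copy in $D_x$ belongs to $L_l$ if and only if $x\in h_kP_l$. By Lemma \ref{triple} all three copies belong to $L_l$ only if $l=i$ and $x=p_i$. In that case $D_x=D$, and we obtain the given move. Each of the other $29$ balls contains at most two strands of the respective link, and there the move amounts to an isotopy. This proves the statements on the links.

Finally, carry the framings along the isotopies and crossing changes that make up the move in $D_0$. A crossing of two different chords does not affect any $\ell_{jj}$. A crossing of $\pi(\alpha_j)$ with itself produces two crossings of $\pi(\alpha_j^+)$ with $\pi(\alpha_j)$, with labels $g$ and $g^{-1}$ for some $g$. Since $|P_1\cap gP_1|=|P_1\cap g^{-1}P_1|$, the change of $\ell_{jj}$ is even by \eqref{crossing}.
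\end{proof}

\begin{theorem}[Prescribing both links]\label{links}
Let $\Lambda_1$ and $\Lambda_2$ be framed links in $S^3$ with the same linking matrix $(m_{jk})$. Then there is a system such that $L_i$ is equivalent to the link underlying $\Lambda_i$, $i\in\{1,2\}$, and all $m_{jj}-\ell_{jj}$ are odd. Consequently, there is a $G$-cover $Y'$ such that $Y'(X_i)$ is the result of surgery on $\Lambda_i$, $i\in\{1,2\}$.
\end{theorem}

\begin{proof}
Take the system from Lemma \ref{matrix}. By Lemma \ref{same-matrix} both $L_1$ and $L_2$ have linking numbers $m_{jk}$, $j\neq k$. So $\Lambda_i$ is obtained from $L_i$ by finitely many $\Delta$-moves. Using Lemma \ref{one-sided} we first carry out the moves on $L_1$ and then those on $L_2$. For the last statement apply Proposition \ref{surgery} with $n_j=m_{jj}-\ell_{jj}$.
\end{proof}

\section{Isospectral three-manifolds}\label{sec-three}

In this section we prove the main result (Theorem \ref{main}) and discuss what it says about audible invariants.

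\medskip

The torsion subgroup of $H_1(M;\IZ)$ of a closed three-manifold $M$ carries the $\IQ/\IZ$-valued linking pairing. We say that $M_1$ and $M_2$ have \emph{isomorphic first homology and linking pairing} if there is an isomorphism $H_1(M_1;\IZ)\lra H_1(M_2;\IZ)$ that preserves these pairings.

By the theorem of Lickorish and Wallace every closed three-manifold is the result of surgery on a framed link in $S^3$. We use the following classical fact (see \cite{MOO92}, Proposition 2.5, and \cite{Mat87}). The results of surgery on two framed links have isomorphic first homology and linking pairing if and only if the linking matrices become congruent over $\IZ$ after adding diagonal blocks $(\pm1)$ to each of them.

\begin{theorem}[Isospectrality with prescribed topology]\label{main}
Let $M_1$ and $M_2$ be closed oriented three-manifolds with isomorphic first homology and linking pairing. Then there are closed hyperbolic orbifolds $\Orb_1$ and $\Orb_2$ with underlying spaces $M_1$ and $M_2$ whose Hodge Laplacians have the same eigenvalues, with multiplicities, in every degree.

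Both orbifolds are $15$-fold covers of one hyperbolic orbifold with underlying space $S^3$. Their heat semigroups are intertwined by an invertible positivity preserving operator $U$ with $U1=1$ and $U^\ast1=1$.
\end{theorem}

\begin{proof}
Choose surgery presentations of $M_1$ and $M_2$. Adding a block $(\pm1)$ to a linking matrix is realized by adding a split unknot with framing $\pm1$. Every integral congruence is realized by handle slides and by reordering and reorienting components. None of these operations changes the manifold (see \cite{GS99}, Chapter 5). Hence $M_1$ and $M_2$ are the results of surgery on framed links with the same linking matrix. By Theorem \ref{links} there is a $G$-cover $Y'$ with $Y'(X_i)\cong M_i$. Now apply Proposition \ref{transplant}.
\end{proof}

In the absence of torsion this gives a complete answer.

\begin{corollary}[Betti numbers are the only obstruction]\label{betti}
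Let $M_1$ and $M_2$ be closed oriented three-manifolds with torsion-free homology. The following assertions are equivalent.
\begin{itemize}
\item[(i)] The first Betti numbers of $M_1$ and $M_2$ agree.
\item[(ii)] $M_1$ and $M_2$ underlie Riemannian orbifolds that are isospectral in all degrees.
\item[(iii)] $M_1$ and $M_2$ underlie hyperbolic orbifolds that are isospectral in all degrees.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem \ref{main} shows that (i) implies (iii), and (iii) trivially implies (ii). By the Hodge theorem for orbifolds, the multiplicity of the eigenvalue zero on $1$-forms is the first Betti number of the underlying space. So (ii) implies (i).
\end{proof}

\begin{example}
Every integral homology sphere underlies a hyperbolic orbifold that is isospectral to one on $S^3$. For the Poincar\'e sphere a single chord suffices, with $K_1(\alpha)$ a trefoil and $K_2(\alpha)$ an unknot. Thus the spectra of a hyperbolic orbifold do not decide whether the underlying manifold is simply connected, irreducible or hyperbolic. Nor do they determine its Heegaard genus, its simplicial volume or its Rokhlin invariant.
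\end{example}

\begin{example}
The three-torus and the connected sum of three copies of $S^1\times S^2$ underlie isospectral hyperbolic orbifolds. So the spectra determine the rational cohomology groups but not their ring structure.
\end{example}

\begin{remark}
\begin{itemize}
\item By \cite{LSW18}, an order isomorphism that intertwines the heat semigroups of $\Orb_1$ and $\Orb_2$ induces an isometry. The operator $U$ lacks only the positivity of its inverse. Without this one property no topological invariant of the underlying manifold is preserved, except possibly functions of the homology and the linking pairing.
\item The proof of Proposition \ref{transplant} also applies to the complete hyperbolic metric on $S^3\setminus\Sigma'$. Hence $M_1$ and $M_2$ contain links whose complements are smooth hyperbolic manifolds of finite volume with unitarily equivalent Hodge Laplacians. On the closed manifolds, however, branching cannot be avoided in any construction by finite covers. An unbranched Sunada pair has commensurable fundamental groups.
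\item With our group $G$ some assumption on torsion is necessary. The integer matrix $F=14T-J$ is equivariant and satisfies $F^\ast F=16I-J$, so it is invertible over $\IZ[\frac12]$. For a triangulation of $Y$ lifted from $S^3$, the chain complex of $Y(X_i)$ is the complex of coinvariants of $C_\ast(Y)\otimes\IZ^{X_i}$. Hence $Y(X_1)$ and $Y(X_2)$ have the same homology with coefficients in $\IZ[\frac12]$, for every $G$-cover $Y$.
\end{itemize}
\end{remark}

\section{Isospectral four-manifolds}\label{sec-four}

Framed links also describe four-manifolds. In this section we show that Theorem \ref{links} carries over to them if polyhedral metrics are admitted (Theorem \ref{four}).

\medskip

A triangulated closed manifold becomes a Dirichlet space as follows. We make each simplex a regular Euclidean simplex with edge length one and take the closure of the form $\int|\nabla u|^2$ on the Lipschitz functions. We call two triangulations \emph{isospectral} if the generators of these forms are unitarily equivalent.

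\begin{theorem}[Four-manifolds]\label{four}
Let $W_1$ and $W_2$ be closed oriented smooth four-manifolds that have handle decompositions without one- and three-handles. If their intersection forms are isomorphic, then they admit isospectral triangulations compatible with their smooth structures.
\end{theorem}

\begin{proof}
The manifold $W_i$ consists of a ball, two-handles attached along a framed link $\Lambda_i$, and a second ball. The linking matrix of $\Lambda_i$ represents the intersection form. After handle slides we can thus assume that the two matrices agree. Take the system given by Theorem \ref{links}, and let $N_j$, $N_j'$ and $Y'$ be as in Proposition \ref{surgery}. Let $R_j$ be the union of $N_j$ and $N_j'$ along their boundaries, and form the $G$-polyhedron
\[
Z=\Cone(Y)\ \cup\ \bigcup_j\bigl(G\times_A\Cone(R_j)\bigr)\ \cup\ \Cone(Y').
\]
Here the middle pieces are attached to $Y$ along $G\times_AN_j$ and to $Y'$ along $G\times_AN_j'$, and $Y$ and $Y'$ are identified along their common part.

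We claim that $Z(X_i)$ is piecewise linearly homeomorphic to $W_i$. The first cone contributes $\Cone(S_i)$, which is a four-ball. Each index $j$ and each orbit $Ax\subset X_i$ contribute $\Cone(R_j/A_x)$, attached along $N_j/A_x$. For the free orbit, $R_j$ is a three-sphere because the surgery is integral, and its cone is the two-handle along the $j$-th component of $\Lambda_i$. For any other orbit, $R_j/A_x$ is a union of two balls by Lemma \ref{balls}. Its cone is a four-ball attached along a three-ball, which changes nothing. So far we have obtained $W_i$ without its last ball. The boundary is $Y'(X_i)\cong S^3$, and the last cone supplies that ball. This proves the claim.

Choose a $G$-invariant triangulation of $Z$ and subdivide it so that it descends to both $Z(X_i)$. Lipschitz functions on $Z(X_i)$ are the same as equivariant Lipschitz maps $u\colon Z\lra\IR^{X_i}$. As $G$ acts freely on the open four-simplices, the squared norm and the energy of such a function are
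\[
\frac1{|G|}\int_Z|u|^2\qquad\text{and}\qquad\frac1{|G|}\int_Z|\nabla u|^2.
\]
Both are preserved by pointwise application of the equivariant orthogonal matrix $T(T^\ast T)^{-1/2}$. So the two Dirichlet forms, and hence their generators, are unitarily equivalent.
\end{proof}

\begin{example}
The Dolgachev surface $E(1)_{2,3}$ is homeomorphic but not diffeomorphic to the projective plane blown up in nine points. By \cite{Akb12} it has a handle decomposition without one- and three-handles. So these two manifolds admit isospectral triangulations.
\end{example}

\begin{thebibliography}{BCDS94}

\bibitem[Akb12]{Akb12} S. Akbulut, The Dolgachev surface. Disproving the Harer--Kas--Kirby conjecture, \emph{Comment. Math. Helv.} 87 (2012).

\bibitem[Are02]{Are02} W. Arendt, Does diffusion determine the body?, \emph{J. Reine Angew. Math.} 550 (2002).

\bibitem[ABE12]{ABE12} W. Arendt, M. Biegert, A. F. M. ter Elst, Diffusion determines the manifold, \emph{J. Reine Angew. Math.} 667 (2012).

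\bibitem[BP16]{BP16} A. Bartel, A. Page, Torsion homology and regulators of isospectral manifolds, \emph{J. Topol.} 9 (2016).

\bibitem[B\'er92]{Ber92} P. B\'erard, Transplantation et isospectralit\'e I, \emph{Math. Ann.} 292 (1992).

\bibitem[BP01]{BP01} M. Boileau, J. Porti, \emph{Geometrization of 3-orbifolds of cyclic type}, Ast\'erisque 272 (2001).

\bibitem[BCDS94]{BCDS94} P. Buser, J. Conway, P. Doyle, K.-D. Semmler, Some planar isospectral domains, \emph{Internat. Math. Res. Notices} (1994).

\bibitem[CL26]{CL26} M. Colantonio, E. A. Lauret, The fundamental group of a spherical space form is not audible, arXiv:2602.12939.

\bibitem[DR04]{DR04} P. Doyle, J. P. Rossetti, Tetra and Didi, the cosmic spectral twins, \emph{Geom. Topol.} 8 (2004).

\bibitem[GS99]{GS99} R. Gompf, A. Stipsicz, \emph{4-manifolds and Kirby calculus}, Amer. Math. Soc., 1999.

\bibitem[Hil74]{Hil74} H. M. Hilden, Every closed orientable 3-manifold is a 3-fold branched covering space of $S^3$, \emph{Bull. Amer. Math. Soc.} 80 (1974).

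\bibitem[Ike80]{Ike80} A. Ikeda, On lens spaces which are isospectral but not isometric, \emph{Ann. Sci. \'Ecole Norm. Sup.} 13 (1980).

\bibitem[Kac66]{Kac66} M. Kac, Can one hear the shape of a drum?, \emph{Amer. Math. Monthly} 73 (1966).

\bibitem[LSW18]{LSW18} D. Lenz, M. Schmidt, M. Wirth, Geometric properties of Dirichlet forms under order isomorphisms, arXiv preprint, 2018.

\bibitem[LV15]{LV15} B. Linowitz, J. Voight, Small isospectral and nonisometric orbifolds of dimension 2 and 3, \emph{Math. Z.} 281 (2015).

\bibitem[Mat87]{Mat87} S. V. Matveev, Generalized surgeries of three-dimensional manifolds and representations of homology spheres, \emph{Mat. Zametki} 42 (1987).

\bibitem[Mon74]{Mon74} J. M. Montesinos, A representation of closed orientable 3-manifolds as 3-fold branched coverings of $S^3$, \emph{Bull. Amer. Math. Soc.} 80 (1974).

\bibitem[Mon75]{Mon75} J. M. Montesinos, Surgery on links and double branched covers of $S^3$, in: \emph{Knots, groups, and 3-manifolds}, Ann. of Math. Studies 84, 1975.

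\bibitem[MN89]{MN89} H. Murakami, Y. Nakanishi, On a certain move generating link-homology, \emph{Math. Ann.} 284 (1989).

\bibitem[MOO92]{MOO92} H. Murakami, T. Ohtsuki, M. Okada, Invariants of three-manifolds derived from linking matrices of framed links, \emph{Osaka J. Math.} 29 (1992).

\bibitem[Mye93]{Mye93} R. Myers, Excellent 1-manifolds in compact 3-manifolds, \emph{Topology Appl.} 49 (1993).

\bibitem[RSW08]{RSW08} J. P. Rossetti, D. Schueth, M. Weilandt, Isospectral orbifolds with different maximal isotropy orders, \emph{Ann. Global Anal. Geom.} 34 (2008).

\bibitem[Sun85]{Sun85} T. Sunada, Riemannian coverings and isospectral manifolds, \emph{Ann. of Math.} 121 (1985).

\bibitem[Tad26]{Tad26} L. Tadman, The Sunada method on metric measure spaces, arXiv:2608.28562.

\bibitem[Vig80]{Vig80} M.-F. Vign\'eras, Vari\'et\'es riemanniennes isospectrales et non isom\'etriques, \emph{Ann. of Math.} 112 (1980).

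\end{thebibliography}

\end{document}
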